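\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\ok}{\overline{k}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Cor}{{\rm Cor}}
\newcommand{\End}{{\rm End}}
\newcommand{\Spec}{{\rm Spec}\,}
\newcommand{\sect}[1]{\par\bigskip\bigskip\centerline{\bf #1}\nopagebreak\smallskip}
\newcommand{\pa}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\pf}{\par\medskip\noindent{\it Proof.} }

\begin{document}
\title[Chow-K\"unneth decomposition along chains]
{Chow-K\"unneth decomposition\\ along chains of morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We construct a Chow-K\"unneth decomposition for a smooth projective
variety in characteristic zero whose cohomology below the middle degree
is generated by classes coming from abelian varieties and by classes
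pulled back from another variety having, recursively, the same property.
The level of the cohomology is arbitrary, and the motives which are split
off are not assumed finite-dimensional. The decomposition is self-dual and
satisfies the motivic hard Lefschetz theorem. We also give a version for
relative correspondences, and a weaker one in any characteristic.
\end{abstract}
\maketitle

\centerline{\bf Introduction}

\bigskip\noindent
Throughout, $k$ is a perfect field, Chow groups have rational
coefficients, and $X$ is a smooth projective $k$-variety of pure
dimension $n$. Put $H^j(X)=H^j(X_{\ok},\bQ_l)$ with $l$ invertible in $k$.
A Chow-K\"unneth decomposition of $X$ is a system of orthogonal
idempotents $\pi_0,\dots,\pi_{2n}\in\CH^n(X\times X)$ with sum $\Delta_X$,
such that $\pi_j$ acts on $H^*(X)$ as the projection to $H^j(X)$.
Murre \cite{Mu} conjectured that one always exists.
We call it {\it of Lefschetz type} if ${}^t\pi_j=\pi_{2n-j}$ for all $j$,
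and if for every ample divisor $D$ and every $j<n$ the intersection with
$D^{n-j}$ induces an isomorphism of Chow motives
$$(X,\pi_j)\buildrel\sim\over\longrightarrow(X,\pi_{2n-j})(n-j).$$

A class in $H^j(X)$ has {\it level} $\le i$ if it vanishes outside a
closed subset of codimension $\ge(j-i)/2$. Saito \cite[Theorem 1]{Sa}
proved Murre's conjecture when $H^j(X)$ has level $\le1$ for all $j<n$.
For algebraically closed $k\subset\bC$, Vial \cite[\S4]{Vi} added
self-duality and the Lefschetz isomorphisms.

We call a class on $X$ {\it abelian} if it is a sum of images of
cohomology classes of abelian varieties under algebraic correspondences
over $\ok$. The abelian classes form a subring of $H^*(X)$ which contains
the classes of level $\le1$, see (3.1). Our main result is

\pa{Theorem~1.} {\it Suppose that $k$ has characteristic $0$, and let
$$X=X_r\to X_{r-1}\to\cdots\to X_1\to X_0=\Spec k$$
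be morphisms of equidimensional smooth projective varieties. Suppose that
for $1\le i\le r$ and $j<\dim X_i$, the group $H^j(X_i)$ lies in the
subring of $H^*(X_i)$ generated by the abelian classes and the image of
$H^*(X_{i-1})$. Then $X$ has a Chow-K\"unneth decomposition of Lefschetz
type.}

\medskip
The morphisms need not be surjective, flat or smooth. The case $r=1$
already contains Saito's theorem in characteristic $0$ and allows any
level. It combines standard arguments, and may be familiar to specialists.
The main point is the case $r\ge2$: nothing is assumed on the middle
cohomology of $X_{i-1}$, and it may reappear below the middle degree of
$X_i$. For example, $X_1$ can be any surface or any complete intersection.
By Sommese's Lefschetz theorem \cite[7.1.1]{La}, $X_i$ can then be any
smooth zero locus, of the expected dimension, of a section of an ample
vector bundle on $X_{i-1}\times A_i$ with $A_i$ an abelian variety. The
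motives $(X,\pi_j)$ with $j\ne n$ obtained in this way are in general not
known to be finite-dimensional in the sense of Kimura \cite{Ki}.

For the proof we attach to the chain of morphisms a subalgebra of
$\CH^*(X\times X)$ which is {\it locally finite}, that is, a union of
finite-dimensional $\bQ$-algebras. Idempotents can be lifted inside such
an algebra without any nilpotence hypothesis on $X$. We then use the
Hodge-Riemann relations to show that this algebra contains inverses of the
Lefschetz operators.

The argument also works with nonconstant families over the members of the
chain. A morphism $W\to S$ with $W$ smooth projective is called {\it tame}
if each of its geometric fibers is the image of a smooth projective
variety with finite-dimensional motive. This holds, for instance, if all
fibers have dimension $\le1$. Let $S_r\to\cdots\to S_0=\Spec\bC$ be
morphisms of possibly singular projective varieties. For a smooth
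projective $Y$ with a morphism to $S_i$, define
$N_i(Y)\subset H^*(Y,\bQ)$ inductively. Let $N_0(Y)$ consist of the
abelian classes. Let $N_i(Y)$ be the sum of $N_{i-1}(Y)$ and of the images
of $H^*(W\times A,\bQ)$ under relative correspondences over $S_i$, where
$A$ is any abelian variety and $W\to S_i$ is any tame morphism such that
$W$ is equidimensional and $H^j(W,\bQ)\subset N_{i-1}(W)$ for $j<\dim W$.

\pa{Theorem~2.} {\it Let $k=\bC$, and let $X\to S_r$ be a morphism. If
$H^j(X,\bQ)\subset N_r(X)$ for all $j<n$, then $X$ has a Chow-K\"unneth
decomposition of Lefschetz type.}

\pa{Corollary~1.} {\it Let $k=\bC$, let $X$ be connected, and let
$f:X\to C$ be a surjective morphism to a smooth curve, with very general
fiber $Y$. Suppose that $n\le4$, or that the singularities of $f$ are
isolated. If $H^j(Y,\bQ)$ for $j<n-1$ and the monodromy invariant part of
$H^{n-1}(Y,\bQ)$ have level $\le1$, then $X$ has a Chow-K\"unneth
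decomposition of Lefschetz type.}

\pa{Corollary~2.} {\it Let $X$ be a connected complex threefold, and let
$X\dashrightarrow S\dashrightarrow C$ be dominant rational maps to a
smooth projective surface and a smooth projective curve. Suppose that
$\Gamma(X,\Omega_X^2)$ is spanned by forms of the following three kinds:

{\rm(a)} pull-backs of holomorphic $2$-forms on $S$,

{\rm(b)} forms which restrict to zero on the general fiber over $C$,

{\rm(c)} traces of products of two holomorphic $1$-forms on smooth
projective generically finite covers of $X$.

\noindent
Then $X$ has a Chow-K\"unneth decomposition of Lefschetz type.}

\medskip
Over $\bC$, Corollary~1 strengthens the absolute part of
\cite[Theorem 2]{Sa}, which requires isolated singularities and level
$\le1$ for the whole of $H^{n-1}(Y)$. Corollary~2 combines and extends two
criteria of del Angel and M\"uller-Stach \cite{dAM} and of M\"uller-Stach
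and Saito \cite[Theorem 2]{MS}. The first of these allows (a) together
with products of a $1$-form on $X$ and a $1$-form on $S$, and the second
allows (b) alone.

In arbitrary characteristic we can treat only the first step of a chain.

\pa{Theorem~3.} {\it Let $V$ be an equidimensional smooth projective
variety over $\ok$ with finite-dimensional motive, such that homological
and numerical equivalence agree on $V\times V$. If $H^j(X)$ is spanned,
for all $j<n$, by images of classes on $V$ under correspondences, then $X$
has a Chow-K\"unneth decomposition of Lefschetz type.}

\pa{Corollary~3.} {\it If the Tate conjecture, as stated in {\rm(5.2)},
holds over the finite fields of characteristic $p$, then every smooth
projective variety over such a field has a Chow-K\"unneth decomposition of
Lefschetz type.}

\medskip
Taking for $V$ a disjoint union of curves, one recovers Saito's theorem in
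every characteristic, see \cite[2.1 and 2.3]{Sa}. By Milne \cite{Mi2},
every abelian variety satisfies the hypotheses on $V$ if the Hodge
conjecture holds for complex abelian varieties of CM type. A proof of the
latter is given in the recent preprint \cite{OA}. Granting it, the case
$r=1$ of Theorem~1 holds over every perfect field. That preprint is not
used elsewhere in this paper.

We do not prove Murre's conjecture for all varieties with level $\le2$
below the middle degree, a class which contains every threefold. We cannot
do so for threefolds even if the Lefschetz standard conjecture is assumed
for $X$. The point where the method stops is explained in (4.4).

Some special cases of Theorem~1 with $r=1$ were treated before. Diaz
\cite{Di} constructed a Chow-K\"unneth decomposition for smooth ample
divisors in abelian varieties. Laterveer, Nagel and Peters \cite{LNP},
\cite{Pe} studied complete intersections in a variety which has
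finite-dimensional motive and satisfies the Lefschetz standard conjecture.
The idea of factoring projectors through a simpler variety is Murre's, and
it underlies the projectors of restricted type of \cite{Sa} and the weak
nilpotence lemma of \cite{LNP}. Proposition (2.3) is close to the
semi-primality theorem of Wildeshaus \cite{Wi} for relative motives of
abelian type. The use of polarizations to transfer the Lefschetz standard
conjecture from one variety to another is well known, see \cite{Ar},
\cite{Kl1}, \cite{LNP}. What we add is that the algebras belonging to the
different members of a chain generate a locally finite algebra, and that
this transfer can be carried out inside it.

Section 1 contains the lifting argument. The algebra of a chain is
constructed in Section 2, and Theorems 1 and 2 are proved in Section 3.
Section 4 is devoted to Corollaries 1 and 2, and Section 5 to Theorem 3
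and Corollary 3.

\sect{1. Locally finite algebras of correspondences}

\pa{1.1.~Definition.}
An associative $\bQ$-algebra, possibly without unit, is {\it locally
finite} if all its finitely generated subalgebras are finite-dimensional.
Subalgebras, quotients and directed unions of locally finite algebras are
locally finite, and so are nilpotent algebras.

For smooth projective $X,Y$ we put $\Cor(X,Y)=\CH^*(X\times Y)$, allowing
all codimensions. An element of $\CH^{n+p}(X\times Y)$ has degree $p$, and
$\Cor(X,X)$ is a graded algebra under composition. For $z\in\CH^*(X)$, the
push-forward of $z$ by the diagonal is denoted by $L_z\in\Cor(X,X)$. It
acts as the multiplication by $z$. Tate twists are mostly omitted in
cohomology.

\pa{1.2.~Lemma.} {\it {\rm(i)} Let $I$ be a two-sided ideal of an algebra
$E$. If $I$ and $E/I$ are locally finite, then so is $E$.

{\rm(ii)} In a $\bQ$-linear additive category, let $\mathcal W$ be a class
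of objects which is closed under finite direct sums and whose members have
locally finite endomorphism algebras. For any object $X$, the
endomorphisms which factor through a member of $\mathcal W$ form a locally
finite ideal of $\End(X)$.}

\pf (i) This is classical. Any finite subset of $E$ lies in a finite set
$\{x_a\}$ whose image spans a subalgebra of $E/I$. Write
$x_ax_b=y_{ab}+\sum_cm_{abc}x_c$ with $y_{ab}\in I$ and $m_{abc}\in\bQ$.
The elements $y_{ab}$, $x_cy_{ab}$, $y_{ab}x_d$, $x_cy_{ab}x_d$ generate a
finite-dimensional subalgebra $F$ of $I$. By the above relations $F$ is
stable under left and right multiplication by the $x_a$. Hence
$F+\sum_a\bQ x_a$ is a finite-dimensional subalgebra of $E$.

(ii) They clearly form an ideal. Finitely many of them can be written as
$v_au_a$ with $u_a:X\to W$ and $v_a:W\to X$ for a single $W\in\mathcal W$.
The unital algebra $F\subset\End(W)$ generated by the $u_av_b$ is
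finite-dimensional, and every product of the $v_au_a$ lies in
$\sum_{a,b}v_aFu_b$.

\pa{1.3.~Lemma.} {\it Let $V$ be smooth and projective over a field $K$.
If the motive of $V_{\overline K}$ is finite-dimensional, then $\Cor(V,V)$
is locally finite.}

\pf Base change is injective on rational Chow groups, so we may take
$K=\overline K$. Put $d=\dim V$ and $M=\bigoplus_{|p|\le d}h(V)(p)$.
For a finite-dimensional motive, the ideal of numerically trivial
endomorphisms is nilpotent (\cite[7.5]{Ki}, \cite[9.2.2]{AK}), and the
quotient by this ideal is finite-dimensional. So $\End(M)$ is locally
finite by (1.2)(i).

Let $x_1,\dots,x_s\in\Cor(V,V)$ be homogeneous. Each $x_a$ defines
finitely many morphisms between the summands $h(V)(p)$ of $M$, and all of
these generate a finite-dimensional subalgebra $F\subset\End(M)$. If a
product $x_{a_m}\cdots x_{a_1}$ is nonzero, then every
$x_{a_i}\cdots x_{a_1}$ is nonzero, and so has degree in $[-d,d]$. The
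product is therefore a matrix entry of an element of $F$. Thus the
products span a finite-dimensional space.

\pa{1.4.~Definition.}
A cycle $\lambda\in\CH^j(X\times X)$ with $j<n$ is {\it nondegenerate of
weight} $j$ if its class lies in $H^j(X)\otimes H^j(X)$ and induces a
bijection $H^{2n-j}(X)\to H^j(X)$.

Let $L=L_D$ with $D$ ample, and suppose that $\lambda$ and $L$ belong to a
locally finite algebra $R$. By the hard Lefschetz theorem \cite{De2},
$\lambda L^{n-j}$ acts bijectively on $H^j(X)$. This action is algebraic
over $\bQ$, so its inverse is a polynomial in it. Hence for some
$g\in\bQ[T]$ the element
$$\theta_j=g(\lambda L^{n-j})\,\lambda\in R\leqno(1.4.1)$$
acts on $H^{2n-j}(X)$ as the inverse of $L^{n-j}$, and as zero in the
other degrees.

\pa{1.5.~Proposition.} {\it Let $R\subset\Cor(X_{\ok},X_{\ok})$ be a
locally finite subalgebra which is stable under transposition and under
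${\rm Gal}(\ok/k)$, and contains all the $L_z$. If $R$ contains a
nondegenerate cycle of weight $j$ for every $j<n$, then $X$ has a
Chow-K\"unneth decomposition of Lefschetz type.}

\pf Fix an ample divisor over $k$, with operator $L$, and take $\theta_j$
as in (1.4.1). The Galois conjugates of $\theta_j$ all have the same
action on cohomology. Replacing $\theta_j$ by their average, we may assume
that it is defined over $k$. Choose divisors $D_1,\dots,D_\rho$ on $X$
which span the image of $\CH^1(X)$ in ${\rm NS}(X_{\ok})_{\bQ}$. Let
$B\subset\Cor(X,X)$ be the algebra generated by $1=\Delta_X$, $L$, the
$L_{D_a}$, the $\theta_j$ and the ${}^t\theta_j$. It is
finite-dimensional, graded and stable under transposition. Let $B^0$ be
its part of degree $0$, let $\mathfrak r$ be the radical of $B^0$, and let
$I\subset B^0$ be the ideal of homologically trivial elements.

We first remove the part of $I$ which is not nilpotent. The image of $I$
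in the semisimple algebra $B^0/\mathfrak r$ is generated by a unique
central idempotent, and this idempotent is fixed by transposition. Lift it
to $y\in I$ with ${}^ty=y$. Since $y^2-y\in\mathfrak r$ is nilpotent, some
polynomial in $y$ without constant term is an idempotent $y'$ congruent to
$y$ modulo $\mathfrak r$. Then $e=1-y'$ is an idempotent acting as the
identity on $H^*(X)$, and
$${}^te=e,\qquad eIe\subset\mathfrak r.\leqno(1.5.1)$$

Now put
$$h_0=\sum_{j<n}(j-n)\,\theta_jL^{n-j},\qquad h=e\,(h_0-{}^th_0)\,e.$$
Then ${}^th=-h$, and $h$ acts on $H^j(X)$ as the scalar $j-n$ for every
$j$. The algebra $\bQ[h]$ is commutative and finite-dimensional. For
$a\in\bQ$, let $e_a\in\bQ[h]$ be the idempotent of the largest factor in
which $h-a$ is nilpotent. The $e_a$ are mutually orthogonal,
${}^te_a=e_{-a}$, and $e_{j-n}$ acts as the projection to $H^j(X)$. So
$$\pi_j=e_{j-n}\quad(0\le j\le2n,\ j\ne n),\qquad
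\pi_n=1-\sum_{j\ne n}\pi_j$$
is a Chow-K\"unneth decomposition with ${}^t\pi_j=\pi_{2n-j}$.

For $j\ne n$ we have $\pi_j\in h\bQ[h]\subset eB^0e$, so $\pi_jI\pi_j$ is
nilpotent by (1.5.1). An element of $\pi_jB^0\pi_j$ which acts bijectively
on $H^j(X)$ is invertible modulo $\pi_jI\pi_j$, as in (1.4), and is
therefore invertible. Let $D$ be any ample divisor on $X$. Take
$D'\in\sum_a\bQ D_a$ with the same class in ${\rm NS}(X_{\ok})_{\bQ}$, and
put, for $j<n$,
$$u=\pi_{2n-j}L_D^{n-j}\pi_j,\qquad u'=\pi_{2n-j}L_{D'}^{n-j}\pi_j,\qquad
v=\pi_j\theta_j\pi_{2n-j}.$$
By the preceding remark and the hard Lefschetz theorem, $vu'$ and $u'v$
are invertible in $\pi_jB^0\pi_j$ and $\pi_{2n-j}B^0\pi_{2n-j}$. Hence
$u'$ is an isomorphism of motives. Finally $u'^{-1}(u-u')$ is
algebraically equivalent to zero over $\ok$, and such correspondences are
nilpotent by the theorem of Voevodsky and Voisin \cite{Voe}, \cite{Voi}.
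So $u$ is an isomorphism as well.

\sect{2. The algebra of a chain of morphisms}

\medskip\noindent
In this section $k$ is algebraically closed of characteristic $0$.

\pa{2.1.~Correspondences over a base.}
Let $S$ be a projective variety. For smooth projective varieties $X,Y$
with morphisms to $S$, put $\Cor_S(X,Y)=\CH_*(X\times_SY)$. Following
Corti and Hanamura \cite{CH}, one composes $\alpha\in\Cor_S(X,Y)$ and
$\beta\in\Cor_S(Y,Z)$ by applying the refined Gysin map of the diagonal
$Y\to Y\times Y$ to $\alpha\times\beta$, and projecting from
$X\times_SY\times_SZ$ to $X\times_SZ$. This gives an additive category.
We use the following standard facts, which come from the compatibility of
refined Gysin maps with proper push-forward and flat pull-back
\cite[6.2]{Fu}.

\smallskip
(a) A morphism $S\to S'$ induces maps $\Cor_S(X,Y)\to\Cor_{S'}(X,Y)$ which
respect composition and transposition. In particular a correspondence over
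$S$ gives an absolute one.

(b) An $S$-morphism $\nu:V\to W$ defines $\nu_*\in\Cor_S(V,W)$ and its
transpose $\nu^*$, and $\nu_*\alpha\,\nu^*=(\nu\times\nu)_*\alpha$ for
$\alpha\in\Cor_S(V,V)$.

(c) For a closed subset $T\subset S$, the classes of the cycles lying over
$T$ form a two-sided ideal of $\Cor_S(W,W)$.

(d) If $S$ is irreducible with generic point $\eta$, the restriction
$\Cor_S(V,V)\to\Cor(V_\eta,V_\eta)$ is a surjective homomorphism of
algebras. Its kernel consists of the classes of cycles lying over proper
closed subsets of $S$.

\pa{2.2.~Definition.}
A smooth projective variety $W$ with a morphism to $S$ is {\it tame over}
$S$ if for every point $s\in S$, closed or not, the geometric fiber
$W_{\bar s}$ is the image of a smooth projective $\overline{k(s)}$-variety
with finite-dimensional motive. Here varieties may be empty or
disconnected, with components of different dimensions.

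Curves and abelian varieties have finite-dimensional motives, and this
property is stable under products \cite{Ki}. So $W$ is tame if its fibers
have dimension $\le1$. In particular $W$ is tame over itself. Tameness is
preserved by disjoint unions, by products with abelian varieties, and by
extensions and automorphisms of the ground field.

\pa{2.3.~Proposition.} {\it If $W$ is tame over $S$, then $\Cor_S(W,W)$ is
locally finite.}

\pf Let $I_T$ be the ideal of (2.1)(c). We show by noetherian induction on
$T$ that it is locally finite. Since $I_{T_1\cup T_2}=I_{T_1}+I_{T_2}$, we
may assume by (1.2)(i) that $T$ is irreducible, with generic point $\eta$.
The directed union $I'$ of the $I_{T'}$ with $T'\subsetneq T$ is locally
finite by induction. So it is enough to treat $I_T/I'$.

By tameness there are a finite extension $K$ of $k(T)$, a smooth
projective $K$-variety $V_\eta$ whose geometric motive is
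finite-dimensional, and a surjective $k(T)$-morphism $V_\eta\to W_\eta$.
We regard $V_\eta$ as a variety over $k(T)$. Over $\overline{k(T)}$ it is
a disjoint union of conjugate varieties with finite-dimensional motives,
so $\Cor(V_\eta,V_\eta)$ is locally finite by (1.3). Embed $V_\eta$ in
$\bP^N\times W_\eta$, take its closure in $\bP^N\times W$, and resolve the
singularities without changing the regular locus. This gives a smooth
projective $k$-variety $V$ and a morphism $\nu:V\to W$, such that $V$ lies
over $T$ and has fiber $V_\eta$ over $\eta$. Note that
$\Cor_S(V,V)=\Cor_T(V,V)$.

The morphism $V_\eta\times V_\eta\to W_\eta\times W_\eta$ is proper and
surjective, hence surjective on rational Chow groups. So every element of
$I_T$ is congruent modulo $I'$ to $\nu_*\alpha\,\nu^*$ for some
$\alpha\in\Cor_T(V,V)$. Given $\alpha_1,\dots,\alpha_s$, let
$E\subset\Cor_T(V,V)$ be the algebra generated by them and by
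$\nu^*\nu_*$. Every product of the $\nu_*\alpha_a\nu^*$ lies in
$\nu_*E\,\nu^*$. The image of $E$ in $\Cor(V_\eta,V_\eta)$ is
finite-dimensional, and by (2.1)(b),(d) the kernel is sent into $I'$ by
$\alpha\mapsto\nu_*\alpha\,\nu^*$. Therefore $\nu_*E\,\nu^*$ has
finite-dimensional image in $I_T/I'$, as required.

\pa{2.4.~Definition.}
Fix morphisms of projective varieties
$$S_r\to S_{r-1}\to\cdots\to S_0=\Spec k.\leqno(2.4.1)$$
A variety over $S_i$ is also regarded as a variety over $S_a$ for $a\le i$.
For $X$ over $S_i$, let $J_i(X)\subset\Cor(X,X)$ consist of the images of
the composites $vu$, where $u\in\Cor_{S_i}(X,W)$, $v\in\Cor_{S_i}(W,X)$
and $W$ is tame over $S_i$. Set
$$R_i(X)=J_0(X)+J_1(X)+\cdots+J_i(X).$$

\pa{2.5.~Proposition.} {\it Let $X,X'$ be smooth projective varieties with
morphisms to $S_i$.

{\rm(i)} $R_i(X)$ is a locally finite subalgebra of $\Cor(X,X)$, stable
under transposition.

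{\rm(ii)} $\Gamma\,R_i(X)\,{}^t\Gamma\subset R_i(X')$ for every
$\Gamma\in\Cor_{S_i}(X,X')$.

{\rm(iii)} If $A$ is an abelian variety, $q\in R_i(X)$ and
$q'\in\Cor(A,A)$, then $q\times q'\in R_i(X\times A)$.

{\rm(iv)} If $X$ is tame over $S_i$, then $R_i(X)$ contains all the $L_z$,
and in particular $\Delta_X$.}

\pf By (2.3) and (1.2)(ii), each $J_a(X)$ is the image of a locally finite
ideal of $\Cor_{S_a}(X,X)$, and it is clearly stable under transposition.
For $a\le b$, an element of $J_b(X)$ comes from a correspondence over
$S_b$, hence from one over $S_a$. It follows that
$$J_a(X)J_b(X)+J_b(X)J_a(X)\subset J_a(X)\qquad(a\le b).\leqno(2.5.1)$$
So $R_b(X)$ is an algebra, $R_{b-1}(X)$ is an ideal of it, and
$R_b(X)/R_{b-1}(X)$ is a quotient of $J_b(X)$. Now (i) follows from
(1.2)(i) by induction on $b$.

Assertion (ii) holds because $\Gamma$ is a correspondence over each $S_a$
with $a\le i$. For (iii), note that
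$(vu)\times q'=(v\times q')(u\times\Delta_A)$ factors through the tame
variety $W\times A$. For (iv), take $W=X$ and note that $L_z$ is a
correspondence over $S_i$.

\sect{3. Positive correspondences}

\medskip\noindent
Up to (3.5), $k$ is an algebraically closed subfield of $\bC$, and
$H^*(X)$ denotes rational Betti cohomology. We fix a chain (2.4.1), and
define $N_i$ as in the introduction, using varieties and correspondences
over $k$. Each $N_i(X)$ is a graded Hodge substructure of $H^*(X)$.

\pa{3.1.~Remarks.}
(i) Abelian classes are preserved by correspondences and by external
products. Pulling back by the diagonal, we see that they form a subring.

(ii) The classes which vanish outside a closed subset $Z\subset X$ are the
Gysin images of the classes on a resolution of $Z$
\cite[III, 8.2.8]{De1}. So the classes of level $\le1$ are spanned by
Gysin images of $H^0(T)$ and $H^1(T)$ for smooth projective varieties $T$.
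They are abelian, since $H^1(T)$ comes from the Albanese variety. They are
also spanned by images of the cohomology of curves under correspondences.
Indeed, $H^1(T)$ is a direct factor of the Hodge structure $H^1$ of a
curve section, and the projection is algebraic by the Lefschetz theorem on
$(1,1)$-classes.

\pa{3.2.~Positive tensors.}
Let $H$ be a pure rational Hodge structure, and let $w$ be the Weil
operator of its dual $H^\vee$. We regard a Hodge tensor $q\in H\otimes H$
as a bilinear form on $H^\vee$. We call it {\it positive} if the form
$q(\xi,w\xi')$ on $H^\vee_{\bR}$ is symmetric and positive semidefinite.
Since $q$ is $w$-invariant, the space $\{\xi\mid q(\xi,w\xi)=0\}$ is then
both the left and the right kernel of $q$. The {\it support}
$|q|\subset H$ is the annihilator of this kernel, that is, the image of
$q:H^\vee\to H$.

Sums and tensor products of positive tensors are positive. So is
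$(\gamma\otimes\gamma)q$, if $q$ is positive and $\gamma$ is a morphism of
Hodge structures up to a Tate twist. The above description of the kernel
gives
$$|q+q'|=|q|+|q'|,\qquad|q\otimes q'|=|q|\otimes|q'|,\qquad
|(\gamma\otimes\gamma)q|=\gamma|q|.\leqno(3.2.1)$$

A cycle $q\in\CH^j(X\times X)$ is called positive if its class lies in
$H^j(X)\otimes H^j(X)$ and is positive. For $X$ over $S_i$, let
$P^j_i(X)\subset H^j(X)$ be the sum of the supports of the positive cycles
in $R_i(X)\cap\CH^j(X\times X)$, and put $P_i(X)=\bigoplus_jP_i^j(X)$.
Clearly $P_{i-1}(X)\subset P_i(X)$.

\pa{3.3.~Proposition.} {\it Let $X,X'$ be equidimensional smooth
projective varieties with morphisms to $S_i$, and $n=\dim X$.

{\rm(i)} If $j<n$ and $P_i^j(X)=H^j(X)$, then $R_i(X)$ contains a positive
cycle which is nondegenerate of weight $j$.

{\rm(ii)} $\Gamma_*P_i(X)\subset P_i(X')$ for every
$\Gamma\in\Cor_{S_i}(X,X')$.

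{\rm(iii)} If $X$ is tame over $S_i$, and $R_i(X)$ contains a
nondegenerate cycle of weight $j$ for every $j<n$, then $P_i(X)=H^*(X)$.

{\rm(iv)} $P_i(X)\otimes H^*(A)\subset P_i(X\times A)$ for every abelian
variety $A$.}

\pf (i) By (3.2.1), a finite sum of positive cycles in $R_i(X)$ has
support $H^j(X)$. Its class is a nondegenerate form on
$H^j(X)^\vee=H^{2n-j}(X)$.

(ii) We may assume $\Gamma$ homogeneous. If $q\in R_i(X)$ is positive,
then $\Gamma q\,{}^t\Gamma$ lies in $R_i(X')$ by (2.5)(ii), and its class
is $(\Gamma_*\otimes\Gamma_*)[q]$. So (3.2.1) applies.

(iii) Let $L$ be the operator of an ample divisor. By (2.5)(iv), the
algebra $R_i(X)$ contains $1$ and $L$. So it contains elements $\theta_j$
for $j<n$ as in (1.4.1), and also
$$\theta_n:=1-\sum_{j<n}(\theta_jL^{n-j}+L^{n-j}\theta_j),$$
which acts as the projection to $H^n(X)$. For $0\le j\le n$, the class of
$\theta_j$ lies in $H^j(X)\otimes H^j(X)$, and is up to sign the inverse
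of the form $Q_j(x,y)=\int_XL^{n-j}x\cdot y$. Put
$\theta_{-1}=\theta_{-2}=0$ and
$$q_j=(1-L\,\theta_{j-2}L^{n-j+1})\,\theta_j\in R_i(X).$$
On $H^j(X)$, the first factor is the projection to the primitive part
$H^j_{\rm pr}(X)$ along $LH^{j-2}(X)$. These two subspaces are orthogonal
for $Q_j$. Hence the class of $q_j$ is up to sign the inverse of the
restriction of $Q_j$ to $H^j_{\rm pr}(X)$. By the Hodge-Riemann relations,
one of $\pm q_j$ is positive with support $H^j_{\rm pr}(X)$. Thus $P_i(X)$
contains all the primitive classes, including those of degree $n$. It is
stable under $L$ by (ii), so it is the whole of $H^*(X)$.

(iv) The variety $A$ is tame over $S_0$, so $R_0(A)=\Cor(A,A)$. By
Lieberman's theorem \cite[2A11]{Kl1}, the K\"unneth projectors and the
inverses of the hard Lefschetz isomorphisms of $A$ are algebraic. So (iii)
gives
$$P_0(A)=H^*(A).\leqno(3.3.1)$$
If $q\in R_i(X)$ and $q'\in\Cor(A,A)$ are positive, then $q\times q'$ lies
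in $R_i(X\times A)$ by (2.5)(iii), and its class is $\pm[q]\otimes[q']$.
The assertion follows from (3.2.1).

\pa{3.4.~Proposition.} {\it We have $N_i(X)\subset P_i(X)$ for every
equidimensional smooth projective variety $X$ with a morphism to $S_i$.}

\pf For $i=0$ this follows from (3.3.1) and (3.3)(ii). Let $i\ge1$, and
assume the assertion for $i-1$. Then $N_{i-1}(X)\subset P_i(X)$. Let $W$
be equidimensional and tame over $S_i$, with $H^j(W)\subset N_{i-1}(W)$
for $j<\dim W$. By induction and (3.3)(i), the algebra
$R_{i-1}(W)\subset R_i(W)$ contains nondegenerate cycles of all weights
$j<\dim W$. Hence $P_i(W)=H^*(W)$ by (3.3)(iii), and
$P_i(W\times A)=H^*(W\times A)$ for every abelian variety $A$ by
(3.3)(iv). By (3.3)(ii), any correspondence over $S_i$ from $W\times A$ to
$X$ has its image in $P_i(X)$.

\pa{3.5.~Proof of Theorem~2.}
By (3.4) and (3.3)(i), $R_r(X)$ contains a nondegenerate cycle of weight
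$j$ for every $j<n$. Extend the chain by $S_{r+1}=X$. Since $X$ is tame
over itself, (2.5) shows that $R_{r+1}(X)$ satisfies the hypotheses of
(1.5).

\pa{3.6.~Proof of Theorem~1.}
Now $k$ is any field of characteristic $0$. The hypothesis involves only
finitely many abelian varieties and correspondences. So these and the
chain are defined over the algebraic closure $k_0\subset\ok$ of a finitely
generated field. Embed $k_0$ in $\bC$. By the comparison theorem, the
hypothesis holds over $k_0$ for Betti cohomology. We work over $k_0$ with
the chain $S_i=X_i$, and show by induction on $i\ge1$ that
$$H^j(X_i)\subset N_{i-1}(X_i)\quad\hbox{for }j<\dim X_i.\leqno(3.6.1)$$

For $i=1$ this is the hypothesis. Let $i\ge2$, and let
$f:X_i\to X_{i-1}$ be the given morphism. The variety $X_{i-1}$ is tame
over itself. By induction it can therefore serve as $W$ in the definition
of $N_{i-1}$. For an abelian variety $A$ we have
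$$\Cor(A,X_i)=\Cor_{X_{i-1}}(X_{i-1}\times A,X_i),$$
and the relative correspondence given by $\Gamma\in\Cor(A,X_i)$ sends
$\beta\otimes\alpha$ to $\pm f^*\beta\cdot\Gamma_*\alpha$. By (3.1)(i),
these products span the ring generated by the abelian classes and
$f^*H^*(X_{i-1})$. This proves (3.6.1).

By (3.4) and (3.3)(i), $R_{r-1}(X)$ contains nondegenerate cycles of all
weights $j<n$. This remains true after extending scalars from $k_0$ to
$\ok$. The algebra $R_r(X_{\ok})$ contains these cycles, and it contains
the $L_z$ because $S_r=X$. It is stable under ${\rm Gal}(\ok/k)$, since
the chain is defined over $k$. So Theorem~1 follows from (2.5) and (1.5).

\pa{3.7.~Remark.}
We have used only three properties of abelian varieties: they have
finite-dimensional motives, they satisfy the Lefschetz standard
conjecture, and they are closed under products. So Theorems 1 and 2 remain
true if abelian varieties are replaced throughout by the class of all
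smooth projective varieties with the first two properties.

\sect{4. Fibrations over a curve, and threefolds}

\medskip\noindent
In this section $k=\bC$. Let $f:X\to C$ be a surjective morphism to a
smooth projective curve, with $X$ connected. Choose a countable
algebraically closed field $k_0\subset\bC$ over which $f$ is defined, and
let $Y=f^{-1}(t)$ with $t\notin C(k_0)$. We define $N_1$ by the chain
$C\to\Spec\bC$.

\pa{4.1.~Lemma.} {\it Let $\alpha\in H^j(X)$. If $\alpha|_Y$ and
$H^{j-1}(Y)$ have level $\le1$, then $\alpha$ is the sum of an element of
$N_1(X)$ and a class supported on finitely many fibers of $f$.}

\pf By (3.1)(ii), the classes of level $\le1$ on $Y$ are spanned by the
images of finitely many correspondences from curves. These images do not
change when the curves and the correspondences move in a connected smooth
family. By spreading out and specializing, we may therefore assume that
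they are defined over a finite extension of $k_0(t)=k_0(C)$. Taking smooth
projective models and closures, we obtain connected surfaces $Z_a$ with
surjective morphisms $g_a:Z_a\to C$, and correspondences
$\Gamma_a\in\Cor_C(Z_a,X)$ of degrees $p_a$, such that the images of their
fibers at $t$ contain all the classes of level $\le1$ on $Y$. Each $Z_a$
is tame over $C$, and $H^0(Z_a)$, $H^1(Z_a)$ are abelian. Hence
$$(\Gamma_a)_*H^*(Z_a)\subset N_1(X).\leqno(4.1.1)$$

Let $U\subset C$ be a nonempty affine open subset, defined over $k_0$,
over which $X$, the $Z_a$ and resolutions of the components of the
$\Gamma_a$ are smooth. Then $t\in U$. The $\Gamma_a$ induce morphisms of
local systems on $U$
$$\gamma^b:\bigoplus_aR^{b-2p_a}(g_a)_*\bQ\to R^bf_*\bQ,$$
and a morphism of mixed Hodge structures
$$\gamma:\bigoplus_aH^{j-2p_a}(g_a^{-1}U)(-p_a)\to H^j(f^{-1}U).$$
These are compatible with the Leray exact sequence
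$$0\to H^1(U,R^{j-1}f_*\bQ)\to H^j(f^{-1}U)\to H^0(U,R^jf_*\bQ)\to0$$
and with the analogous sequences for the $g_a$.

The source of $\gamma^b$ is semisimple \cite[II, 4.2.6]{De1}, so
$\gamma^b$ is a split surjection onto its image. By hypothesis
$\gamma^{j-1}$ is surjective, and the image of $\gamma^j$ contains the
section defined by $\alpha$. The exact sequences now show that the
restriction of $\alpha$ to $f^{-1}U$ lies in the image of $\gamma$. This
restriction has weight $j$. By strictness it is the image of an element of
the weight $j$ part of the source, and this part is the image of
$\bigoplus_aH^{j-2p_a}(Z_a)(-p_a)$, see \cite[II, 2.3.5 and 3.2.17]{De1}.
So the lemma follows from (4.1.1).

\pa{4.2.~Proof of Corollary~1.}
Let $j<n$. The restriction to $Y$ of a class in $H^j(X)$ is monodromy
invariant, so (4.1) applies to every such class. By Theorem~2, it remains
to show that the classes of degree $j$ supported on a fiber $f^{-1}(s)$
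are abelian. If $n\le4$, they have level $\le j-2\le1$.

Suppose that the singularities of $f$ are isolated. By Poincar\'e duality
the classes in question form the image of $H_{2n-j}(f^{-1}(s))$. Let
$\Omega$ be a small disk around $s$. We may assume $t\in\Omega$, because
the image of $H_*(f^{-1}(t))$ in $H_*(X)$ is the same for all smooth
fibers. The fiber $f^{-1}(s)$ is a deformation retract of
$f^{-1}(\Omega)$. By Milnor's theorem on isolated singularities, the
homology of the pair $(f^{-1}(\Omega),f^{-1}(t))$ is concentrated in
degree $n$. Since $2n-j\ne n$, our classes lie in the Gysin image of
$H^{j-2}(Y)$, and this group has level $\le1$. So they are abelian.

\pa{4.3.~Proof of Corollary~2.}
Resolving the indeterminacies, we get morphisms $X'\to S'\to C$, where
$S'\to S$ is birational with $S'$ smooth, and $\sigma:X'\to X$ is a
composite of blow-ups of points and smooth curves. Consider the chain
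$S_1=C$, $S_2=S'$, $S_3=X'$, and the Hodge substructure
$N=N_2(X')\cap H^2(X')$.

The forms (a) lie in $N_{\bC}$, because $S'$ can serve as $W$ in the
definition of $N_2$. The forms (b) lie in the complexified kernel of the
restriction to a very general fiber over $C$. This kernel is contained in
$N$ by (4.1), since a class of degree $2$ supported on fibers is a divisor
class. The forms (c) lie in $N_{\bC}$ by (3.1). So $N_{\bC}$ contains
$H^{2,0}(X')$. A Hodge substructure complementary to $N$ then has type
$(1,1)$, and consists of divisor classes. As these are abelian, we get
$N=H^2(X')$. By (3.4) and (3.3)(i), there are positive cycles
$q_j\in R_3(X')$ with support $H^j(X')$ for $j=0,1,2$.

It remains to return to $X$. By the blow-up formula,
$p=\sigma^*\sigma_*$ is an idempotent such that $1-p$ factors through
points and curves. So $1-p\in J_0(X')$, and $p\in R_3(X')$. Therefore
$R=\sigma_*R_3(X')\,\sigma^*$ is a subalgebra of $\Cor(X,X)$, isomorphic
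to $pR_3(X')p$, and it is locally finite. It is stable under
transposition, and contains $L_z=\sigma_*L_{\sigma^*z}\,\sigma^*$. By
(3.2.1), the cycle $\sigma_*q_j\sigma^*\in R$ is positive with support
$H^j(X)$, hence nondegenerate of weight $j$. So (1.5) applies.

\pa{4.4.~Remark.}
The fact that the bases form a chain is used in (2.5.1). For two unrelated
morphisms $f,f'$ from a threefold to surfaces, the algebra generated by
the corresponding relative correspondences involves the correspondences
$f'_*L_Df^*$ between the two surfaces, and we have no control over their
composites. If the motives of all surfaces were finite-dimensional, then
(3.7) would cover every variety whose cohomology below the middle degree
comes from surfaces by correspondences. The results above avoid this
hypothesis only along a chain.

\sect{5. Case of arbitrary characteristic}

\pa{5.1.~Proof of Theorem~3.}
We work over $\ok$ with $l$-adic cohomology. Let $J\subset\Cor(X,X)$ be
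the ideal of the correspondences which factor through a smooth projective
variety with finite-dimensional motive. It is locally finite by (1.3) and
(1.2)(ii). The $L_z$ form an algebra isomorphic to $\CH^*(X)$. This is
locally finite, because it is commutative, $\CH^0(X)$ is
finite-dimensional, and the elements of positive codimension are
nilpotent. By (1.2)(i), the sum $R$ of these two algebras is locally
finite. It is stable under transposition and under ${\rm Gal}(\ok/k)$. By
(1.5), it suffices to find in $J$ a nondegenerate cycle of weight $j$ for
each $j<n$.

Since homological and numerical equivalence agree on $V\times V$, the
K\"unneth projectors of $V$ are algebraic \cite[4.1 and 5.1]{Kl2}.
Composing the given correspondences with them, we get a morphism of Chow
motives
$$\Gamma:M=\bigoplus_ah(V)(-p_a)\to h(X)$$
whose image in cohomology is exactly $H^j(X)$. Its transpose is injective
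on $H^{2n-j}(X)$, and is zero in the other degrees. With $L$ the operator
of an ample divisor, put
$$\phi={}^t\Gamma\,L^{n-j}\,\Gamma:M\to M^\vee(-j).$$
Numerical motives form a semisimple abelian category \cite{Ja}. So there
is $\psi:M^\vee(-j)\to M$ such that $\phi\psi\phi-\phi$ is numerically
trivial. This morphism is a matrix of cycles on $V\times V$, so it is
homologically trivial. Thus in cohomology
$$({}^t\Gamma L^{n-j})\,(\Gamma\psi\,{}^t\Gamma L^{n-j})\,\Gamma=
({}^t\Gamma L^{n-j})\,\Gamma.$$
Here $\Gamma$ has image $H^j(X)$, and ${}^t\Gamma L^{n-j}$ is injective on
$H^j(X)$ by the hard Lefschetz theorem. Therefore
$\Gamma\psi\,{}^t\Gamma L^{n-j}$ is the identity on $H^j(X)$, and
$\Gamma\psi\,{}^t\Gamma\in J$ is nondegenerate of weight $j$.

\pa{5.2.~Proof of Corollary~3.}
We take the Tate conjecture in the following form: for every smooth
projective variety over a finite field of characteristic $p$ and every
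$i$, the order of the pole of the zeta function at $s=i$ is the rank of
the group of cycles of codimension $i$ modulo numerical equivalence. It
implies that homological and numerical equivalence agree \cite[2.9]{Ta}.
It also implies that every numerical motive over $\ok$ is a direct factor
of a sum of Tate twists of motives of abelian varieties \cite[2.7]{Mi1}.
So $H^*(X)$ is spanned by the images of the cohomology of finitely many
abelian varieties. We apply Theorem~3 with $V$ equal to their product.

\end{document}
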